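\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\RP}{\mathbb RP}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}

\title[The index of a complex of given dimension and height]{The largest index of a free $\Z/p$-complex of given dimension and cohomological height}
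\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, to within a constant depending only on $p$, the largest index of an $n$-dimensional free $\Z/p$-complex on which a prescribed power of the mod $p$ first Chern class vanishes. For involutions of Stiefel--Whitney height at most $h$, with $h$ odd, the answer is $\frac{h+1}{h+3}\,n$ with an error of less than $6$. In particular, the ratio of index to dimension can be made as close to $1$ as desired in a family of bounded height and unbounded dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite cell complex with a free involution. A problem going back to the Borsuk--Ulam theorem is to compute the \emph{index} $\ind(X)$, the least $k$ for which there is an equivariant map from $X$ to the antipodal sphere $S^k$. The number $\ind(X)+1$ is also known as the level of $X$ \cite{DL} and as the genus of the covering $X\to X/(\Z/2)$ \cite{Schwarz}, and it underlies many applications of topology to combinatorics \cite{Matousek}. The standard computable substitute for the index, due to Yang \cite{Yang} and Conner--Floyd \cite{CF}, is the \emph{Stiefel--Whitney height}: the largest $h$ with $w_1^h\neq 0$, where $w_1\in H^1(X/(\Z/2);\F_2)$ classifies the covering. The index lies between the height and the dimension. This leads to:

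\begin{q}\label{q:main}
If $X$ has dimension $n$ and height at most $h$, how large can $\ind(X)$ be?
\end{q}

We answer Question~\ref{q:main} to within an absolute constant, for every $n$ and every odd $h$. Write
\[
I(n,h)
\]
for the largest index of a finite free $\Z/2$-complex of dimension at most $n$ and height at most $h$.

\begin{thmx}[Section~\ref{sec:involutions}]\label{thm:A}
Let $n\geq 0$ and let $h\geq 1$ be odd. Then
\[
\frac{h+1}{h+3}\,n-2\;<\;I(n,h)\;<\;\frac{h+1}{h+3}\,n+6 .
\]
The upper bound also holds for even $h\geq 2$.
\end{thmx}

The first few growth rates are listed in Figure~\ref{table}.

\begin{figure}[h]
\centering
\textbf{The growth rate of $I(n,h)$ for small odd $h$.}\par\medskip
{\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c@{\qquad}cccccc}
\hline
h & 1&3&5&7&9&11\\
\hline
\lim_{n\to\infty} I(n,h)/n & 1/2&2/3&3/4&4/5&5/6&6/7
\end{array}
\]}
\caption{The rate $1/2$ is attained by real projective spaces \cite{Stolz}. The other rates are attained by the complexes of Section~\ref{sec:examples}.}\label{table}
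\end{figure}

Theorem~\ref{thm:A} has a counterpart at every prime $p$. Let $L$ be the standard one-dimensional complex representation of $\Z/p$, and let $S(jL)$ be the unit sphere in the sum of $j$ copies of $L$. For a free $\Z/p$-complex $X$, let $x\in H^2(X/(\Z/p);\F_p)$ be the mod $p$ first Chern class of the line bundle associated with $L$. When $p=2$ we have $x=w_1^2$, and $S(jL)$ is the antipodal sphere $S^{2j-1}$.

\begin{thmx}[Theorem~\ref{thm:maps}, Theorem~\ref{thm:examples}]\label{thm:B}
Let $p$ be a prime and let $j,q\geq 1$. Let $d_p(j,q)$ be the least dimension of a finite free $\Z/p$-complex that satisfies $x^q=0$ and has no equivariant map to $S(jL)$. Then
\[
2j+2(p-1)\left\lfloor \frac{j-1}{q}\right\rfloor-3\;\leq\; d_p(j,q)\;\leq\; 2j+2\left\lfloor \frac{(p-1)j}{q}\right\rfloor .
\]
In particular, $d_p(j,q)$ differs from $2j\,(q+p-1)/q$ by at most $2p+1$.
\end{thmx}

These theorems concern a lifting problem. If $Y=X/(\Z/p)$, then an equivariant map $X\to S(jL)$ exists exactly when the classifying map of the covering lifts, up to homotopy, as in the following diagram.
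\[
\begin{tikzcd}
& S(jL)/(\Z/p)\ar[d]\\
Y \ar[r] \ar[ur,dashed] & B\Z/p
\end{tikzcd}
\]
The class $x^j$ is the mod $p$ reduction of the primary obstruction. Theorem~\ref{thm:B} locates the first dimension in which higher obstructions can occur, once the primary obstruction is known to vanish for the smaller sphere $S(qL)$.

The closest earlier results concern particular spaces with $q=1$. First, multiplication by $i$ on $\mathbb C^m$ induces a free involution of $\RP^{2m-1}$ with $w_1^2=0$. Stolz \cite{Stolz} showed that, for $m>1$, its index is $m$, $m+1$ or $m+2$, according to the residue of $m$ modulo $8$. Second, Meyer \cite{Meyer} treated the analogous action of $\Z/p$ on a lens space for odd $p$, where the ratio of index to dimension tends to $1/p$. The $K$-theoretic lower bounds for these spaces go back to Vick \cite{Vick}. Stolz's spaces are still the standard examples separating index from height; see \cite[Section 6.3]{FHV}. Their suspensions have larger height $h$, but index at most $(n+h)/2+O(1)$. We know of no earlier family of involutions of bounded height for which the limiting ratio of index to dimension exceeds $1/2$.

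The two inequalities in Theorem~\ref{thm:B} are of different natures. The left one follows by applying to a general complex the method of Stolz and Meyer, which compares the Adams filtration of a stable Euler class with a vanishing line. Our main contribution is the right one, which says that this method is sharp for every $q$. We build the examples by killing a complex cobordism class on the classifying space of a large torus. We then show that a $K$-theory Euler class survives, by evaluating connective $K$-theory at a point where the Bott element has a suitably chosen $p$-adic valuation.

For even $h\geq 2$ we do not determine the exact growth rate. Since $I(n,h)\geq I(n,h-1)$, Theorem~\ref{thm:A} does give
\[
\frac{2n}{h+3}-6\;<\;n-I(n,h)\;<\;\frac{2n}{h+2}+2
\]
for all $h\geq 1$. The remaining gap suggests the following:

\begin{q}
For even $h\geq 2$, does $I(n,h)/n$ tend to $h/(h+2)$?
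\end{q}

\subsection{Outline}

Section~\ref{sec:prelim} reviews Euler classes (Section~\ref{sec:euler}), cochain algebras with coefficients in connective $K$-theory (Section~\ref{sec:cochains}), and the spaces representing complex cobordism (Section~\ref{sec:wilson}).

Section~\ref{sec:structure} gives a criterion for a $K$-theory class on a homotopy fiber to be nonzero on a given skeleton.

The left inequality of Theorem~\ref{thm:B} is proved in Section~\ref{sec:maps} and the right one in Section~\ref{sec:examples}, which ends with the proof of Theorem~\ref{thm:A}.

Appendix~\ref{app:average} contains the power series identity on which the examples depend. Appendix~\ref{app:vanishing} puts the Adams vanishing line in the form that we use.

\subsection{Notations and conventions}
\begin{itemize}
\item A prime $p$ is fixed throughout. A \emph{free complex} is a finite $\Z/p$-CW complex with free action. It is denoted by $X$, and its orbit space by $Y$.
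\item A representation of $\Z/p$ and the associated vector bundle on $Y$ are denoted by the same letter.
\item $\Sph$ is the sphere spectrum, $Q=\Omega^\infty\Sigma^\infty$, and $Y^{-V}$ is the Thom spectrum of the virtual bundle $-V$.
\item $ku$ is connective complex $K$-theory, regarded as an $E_\infty$-ring, with $\pi_*ku=\Z[v]$ and $|v|=2$. For a space $Z$, the group $ku^0(Z)$ is the representable $K$-group $K^0(Z)$.
\item For an $E_\infty$-ring $R$ and a space $Z$, we write $R^Z$ for the $E_\infty$-ring of maps from $\Sigma^\infty_+Z$ to $R$. The smash product of $R$-modules is $\otimes_R$. Elements of graded rings are homogeneous.
\item $BT^r=(\CP^\infty)^r$ is the classifying space of the torus of rank $r$.
\item $\val$ is the valuation on an algebraic closure $\overline{\Q}_p$, with $\val(p)=1$. The ring of integers of a finite extension $F$ of $\Q_p$ is $\cO_F$.
\item For a multi-index $m$ we put $t^m=\prod t_i^{m_i}$ and $|m|=\sum m_i$.
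\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section collects known material. Section~\ref{sec:euler} provides one necessary and one sufficient condition for the existence of an equivariant map. Sections~\ref{sec:cochains} and~\ref{sec:wilson} are needed only for the examples.

\subsection{Euler classes and equivariant maps}\label{sec:euler}

Equivariant maps $X\to S(V)$ correspond to sections of the sphere bundle of $V$ over $Y$. The $K$-theory Euler class of $jL$ is $(1-L)^j$, so we have:

\begin{lemma}\label{lem:K-euler}
If there is an equivariant map $X\to S(jL)$, then $(L-1)^j=0$ in $K^0(Y)$.
\end{lemma}

In the other direction we use the stable cohomotopy Euler class
\[
\gamma(V)\colon Y^{-V}\to\Sph ;
\]
see \cite[Part II, Section 4]{CJ}. Let $S^V$ be the one-point compactification of $V$, based at $\infty$. The group $[Y^{-V},\Sph]$ is the group of equivariant homotopy classes of maps $X\to Q(S^V)$, and $\gamma(V)$ is the class of the constant map at $0\in S^V$. The class $\gamma(V\oplus V')$ is the composite of $\gamma(V)\wedge\gamma(V')$ with the Thom diagonal. The Hurewicz image of $\gamma(V)$ corresponds, under the Thom isomorphism, to the cohomology Euler class of $V$, with twisted coefficients if $V$ is not oriented.

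It is classical that $\gamma(V)$ is the only obstruction to a section in the stable range. For odd $p$ we need the longer $p$-local stable range (compare \cite{Meyer}), so we include a proof.

\begin{lemma}\label{lem:desuspend}
Let $j\geq 2$ and $\dim X\leq 2pj-3$. If $\gamma(jL)$ is zero after localization at $p$, then there is an equivariant map $X\to S(jL)$.
\end{lemma}
\begin{proof}
Put $V=jL$. For a positive integer $d\equiv 1\pmod p$, raising the first coordinate to the $d$-th power and normalizing gives an equivariant self-map of $S(V)$ of degree $d$. Choose a sequence of such integers so that every prime other than $p$ divides infinitely many of them, and let $S'$ be the mapping telescope. The equivariant inclusion $S(V)\to S'$ is a $p$-localization of underlying spaces. Any map from $X$ to $S'$ lands in a finite part of the telescope, and this part maps equivariantly to $S(V)$. It therefore suffices to find an equivariant map $X\to S'$.

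Let $\Sigma S'$ be the unreduced suspension, with cone points $0$ and $\infty$, based at $\infty$. Let $\Pi$ be the space of paths from $0$ to $\infty$ in $Q(\Sigma S')$. The map $S^V\to \Sigma S'$ is a $p$-localization and $X$ is finite, so the hypothesis provides an equivariant map $X\to \Pi$.

The suspension coordinate defines an equivariant map $S'\to \Pi$. Its underlying map is equivalent to the stabilization $S^{2j-1}_{(p)}\to QS^{2j-1}_{(p)}$. This map is $(2pj-3)$-connected, by the Freudenthal theorem for $p=2$ and by Serre's theorem on the double suspension for odd $p$ \cite{Serre}. Since $X$ is free of dimension at most $2pj-3$, the map $X\to\Pi$ lifts to $S'$ up to equivariant homotopy.
\end{proof}

\subsection{Cochain algebras}\label{sec:cochains}

Let $R$ be an $E_\infty$-ring and $c\in\pi_*R$. We write $R/c$ for the cofiber of multiplication by $c$, and
\[
R/(c_1,\dots,c_k)=R/c_1\otimes_R\dots\otimes_R R/c_k .
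\]
For an infinite sequence, $R/(c_1,c_2,\dots)$ is the homotopy colimit of these modules. If the sequence is regular in $\pi_*R$, the homotopy of this module is $\pi_*R/(c_1,c_2,\dots)$. For an $R$-module $M$ we put $M/(c_1,\dots,c_k)=M\otimes_RR/(c_1,\dots,c_k)$.

The $ku$-algebra $H\F_p\simeq ku/(p,v)$ is a finite $ku$-module. Hence
\begin{equation}\label{eq:basechange}
H\F_p\otimes_{ku}ku^Z\simeq H\F_p^Z
\end{equation}
as $E_\infty$-rings, for every space $Z$. We call a map of $ku$-modules a \emph{mod $(p,v)$ equivalence} if $H\F_p\otimes_{ku}-$ takes it to an equivalence.

\begin{thm}[Eilenberg--Moore \cite{EM}; see also {\cite[Section 5]{Mandell}}]\label{thm:EM}
Let $Z\to W$ be a map between simply connected spaces of finite type, with homotopy fiber $P$. Then the natural map
\[
H\F_p^Z\otimes_{H\F_p^W}H\F_p\to H\F_p^P
\]
is an equivalence.
\end{thm}

Together with \eqref{eq:basechange}, this gives:

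\begin{cor}\label{cor:EM}
In the situation of Theorem~\ref{thm:EM}, the natural map $ku^Z\otimes_{ku^W}ku\to ku^P$ is a mod $(p,v)$ equivalence.
\end{cor}

We orient $ku$ so that the Euler class $t\in ku^2$ of a line bundle $L$ satisfies $vt=L-1$. The Euler class of $L^{\otimes p}$ is then
\begin{equation}\label{eq:pseries}
[p](t)=\frac{(1+vt)^p-1}{v}=pt+\binom p2vt^2+\dots+v^{p-1}t^p .
\end{equation}
The ring $ku^*(BT^r)$ is the graded power series ring $\Z[v][[t_1,\dots,t_r]]$. We write $\{\beta_m\}$ for the basis of $ku_*(BT^r)$ dual to the monomials $t^m$.

\subsection{The spaces representing complex cobordism}\label{sec:wilson}

For $q\geq 1$ let $W_q=\Omega^\infty\Sigma^{2q}MU$. This is a $(2q-1)$-connected infinite loop space of finite type, and $MU^{2q}(Z)=[Z,W_q]$.

\begin{thm}[Wilson \cite{Wilson}; see also \cite{RW}]\label{thm:wilson}
The homology of $W_q$ is torsion free, and its cohomology is a polynomial algebra on generators of even degree.
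\end{thm}

It follows that the Atiyah--Hirzebruch spectral sequences of $W_q$ for $ku$ collapse. So polynomial generators of $H^*(W_q;\F_p)$ lift to reduced $ku$-cohomology, and the Pontryagin ring $ku_*(W_q)$ is commutative and concentrated in even degrees. As in \cite{RW}, we record maps into $W_q$ by generating series.

\begin{defn}
For $\eta\in MU^{2q}(BT^r)$, regarded as a map $BT^r\to W_q$, put
\[
\Gamma_\eta(t_1,\dots,t_r)=\sum_m\eta_*(\beta_m)\,t^m\in ku_*(W_q)[[t_1,\dots,t_r]].
\]
\end{defn}

\begin{lemma}\label{lem:series}
The series $\Gamma_\eta$ have the following properties.
\begin{enumerate}
\item $\Gamma_0=1$ and $\Gamma_{\eta+\eta'}=\Gamma_\eta\Gamma_{\eta'}$.
\item If $\varphi\colon BT^{r'}\to BT^r$ is induced by a homomorphism of tori, then $\Gamma_{\varphi^*\eta}=\Gamma_\eta(\varphi^*t_1,\dots,\varphi^*t_r)$.
\item For $c\in ku^*(W_q)$ we have $\eta^*c=\langle c,\Gamma_\eta\rangle$, where the Kronecker pairing is applied to each coefficient.
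\end{enumerate}
\end{lemma}
\begin{proof}
A constant map sends $\beta_0$ to $1$ and the other $\beta_m$ to zero. The diagonal of $BT^r$ sends $\beta_m$ to $\sum_{m'+m''=m}\beta_{m'}\otimes\beta_{m''}$. These facts give (1). Since $\varphi_*$ is dual to $\varphi^*$, we have $\sum\varphi_*(\beta_{m'})t^{m'}=\sum\beta_m\varphi^*(t^m)$, which gives (2). Finally, the coefficient of $t^m$ in $\eta^*c$ is $\langle\eta^*c,\beta_m\rangle=\langle c,\eta_*\beta_m\rangle$.
\end{proof}

\section{Preliminary results}\label{sec:structure}

Our examples will be skeleta of the homotopy fiber of a map out of $BT^r$. We do not compute the $K$-theory of such a fiber. Instead, we show that certain homomorphisms out of $ku^*(BT^r)$ extend over it.

\begin{defn}\label{def:point}
Let $\Lambda=\cO_F/p^a$, where $F$ is a finite extension of $\Q_p$ and $a\geq 1$. A \emph{$\Lambda$-point} of $BT^r$ is a tuple $(\nu;\tau_1,\dots,\tau_r)$ of nilpotent elements of $\Lambda$. It determines a homomorphism of ungraded rings
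\[
\ev\colon ku^*(BT^r)\to\Lambda,\qquad v\mapsto\nu,\quad t_i\mapsto\tau_i .
\]
\end{defn}

We say that $c\in\pi_*R$ \emph{acts trivially} on an $R$-module $M$ if multiplication by $c$ is null as a map of $R$-modules. Such elements form an ideal, and they also act trivially on $M\otimes_RM'$ for every $M'$. The next lemma is standard in the theory of regular quotients; compare \cite[Chapter V]{EKMM} and \cite{Strickland}.

\begin{lemma}\label{lem:trivial}
Let $R$ be an $E_\infty$-ring.
\begin{enumerate}
\item If $\pi_*R$ is concentrated in even degrees and $c\in \pi_*R$ is not a zero divisor, then $c$ acts trivially on $R/c$.
\item If $c_1,c_2,\dots$ act trivially on $M$, then every $R$-module map $R\to M$ extends over $R/(c_1,c_2,\dots)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $c$ have degree $d$. The cofiber sequence defining $R/c$ gives an exact sequence
\[
\pi_{2d+1}(R/c)\to[\Sigma^dR/c,R/c]_R\to\pi_d(R/c).
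\]
The first group is zero, because $\pi_*(R/c)=\pi_*R/c$ is even. Multiplication by $c$ has image zero in the last group.

For (2), put $R_k=R/(c_1,\dots,c_k)$ and suppose that an extension $R_{k-1}\to M$ has been chosen. Since $c_k$ acts trivially, $M\to M/c_k$ has a retraction. The composite $R_k=R_{k-1}/c_k\to M/c_k\to M$ extends the chosen map. These extensions define a map on the homotopy colimit.
\end{proof}

We now realize a $\Lambda$-point by a module spectrum. No commutative multiplication on this module is claimed or needed.

\begin{lemma}\label{lem:module}
Let $E=ku^{BT^r}$, and fix a $\Lambda$-point of $BT^r$. There is an $E$-module $M$ such that:
\begin{enumerate}
\item $\pi_*M=\Lambda[z^{\pm1}]$ with $|z|=-2$, and $f\in\pi_{-2d}E$ acts on it as multiplication by $\ev(f)z^d$;
\item every $f\in\pi_*E$ with $\ev(f)=0$ acts trivially on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
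Let $z\in ku^2(BT^r\times\CP^\infty)$ be the Euler class of the last factor, and consider the $E_\infty$-algebra over $E$ given by
\[
E'=ku^{BT^r\times\CP^\infty}[z^{-1}]\otimes_{\Sph}\Sigma^\infty_+\mathbb N .
\]
Then $\pi_*E'=A[u][z^{\pm1}]$, where $u$ has degree zero and $A=\pi_0\big(ku^{BT^r\times\CP^\infty}[z^{-1}]\big)$. The ring $A$ is an integral domain of characteristic zero containing $\bar v=vz$ and $\bar t_i=t_i/z$. A homogeneous power series is a polynomial modulo any power of $v$, so
\begin{equation}\label{eq:Amod}
A/\bar v^N=\Z[\bar v,\bar t_1,\dots,\bar t_r]/\bar v^N\qquad\text{for all }N\geq1 .
\end{equation}

The ring $\cO_F$ is generated over $\Z_p$ by one element. We may therefore write $\Lambda=\Z[u]/(p^a,g(u))$ with $g$ monic. Choose $g_0,\dots,g_r\in\Z[u]$ representing $\nu,\tau_1,\dots,\tau_r$. We claim that
\begin{equation}\label{eq:regular}
p^a,\quad g(u),\quad \bar v-g_0(u),\quad \bar t_1-g_1(u),\quad\dots,\quad\bar t_r-g_r(u)
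\end{equation}
is a regular sequence in $A[u]$ with quotient $\Lambda$.

The first two terms form a regular sequence with quotient $A\otimes_\Z\Lambda$. Since $A/\bar v$ is torsion free, $\bar v$ is not a zero divisor in $A\otimes_\Z\Lambda$. Choose $N$ with $\nu^N=0$. An element killed by $\bar v-\nu$ is killed by $\bar v^N$, and so is zero. By \eqref{eq:Amod}, the quotient by $\bar v-\nu$ is $\Lambda[\bar t_1,\dots,\bar t_r]$. The remaining terms form a regular sequence in this polynomial ring, with quotient $\Lambda$. This proves the claim. It also shows that, for $f\in\pi_{-2d}E$, the image of $f/z^d$ in the quotient is $\ev(f)$.

Let $M$ be the quotient of $E'$ by the sequence \eqref{eq:regular}. We have just verified (1). The ring $\pi_*E'$ is an even integral domain, so every term of \eqref{eq:regular} acts trivially on $M$, by Lemma~\ref{lem:trivial}(1). If $\ev(f)=0$, then the image of $f$ in $\pi_*E'$ lies in the ideal generated by these terms. This gives (2).
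\end{proof}

\begin{prop}\label{prop:criterion}
Let $W$ be a simply connected space of finite type. Let $c_1,c_2,\dots$ be reduced classes of even degree in $ku^*(W)$ whose reductions are polynomial generators of $H^*(W;\F_p)$. Let $\theta\colon BT^r\to W$ be a map, and let $P$ be a CW model for its homotopy fiber. Suppose that a $\Lambda$-point $(\nu;\tau)$ satisfies
\[
\ev(\theta^*c_k)=0\qquad\text{for all }k .
\]
Let $i\geq 2$. If $f\in K^0(BT^r)$ pulls back to zero on the $(2i-2)$-skeleton of $P$, then $\ev(f)\in\nu^i\Lambda$.
\end{prop}
\begin{proof}
Let $E$ and $M$ be as in Lemma~\ref{lem:module}. We first show that the map $E\to M$ given by $1\in\pi_0M$ extends to a map of $E$-modules $ku^P\to M$.

Regard $ku$ as a $ku^W$-algebra through the base point. The classes $c_k$ act trivially on it, so Lemma~\ref{lem:trivial}(2) extends the augmentation to a map
\[
ku^W/(c_1,c_2,\dots)\to ku .
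\]
This is a mod $(p,v)$ equivalence, since the reductions of the $c_k$ form a regular sequence in $H^*(W;\F_p)$ with quotient $\F_p$. After extending scalars to $E$ and applying Corollary~\ref{cor:EM}, we obtain a mod $(p,v)$ equivalence of $E$-modules under $E$,
\begin{equation}\label{eq:koszul}
E/(\theta^*c_1,\theta^*c_2,\dots)\to ku^P .
\end{equation}
The classes $\theta^*c_k$ act trivially on $M$. By Lemma~\ref{lem:trivial}(2), the map $E\to M$ extends over the source of \eqref{eq:koszul}.

Let $C$ be the cofiber of \eqref{eq:koszul}, and choose $N$ with $\nu^N=0$. Since $C/(p,v)=0$, we have $C/(p^a,v^N)=0$. The finite module $E/(p^a,v^N)$ is self-dual up to a shift, so the spectrum of $E$-module maps from $C$ to $M/(p^a,v^N)$ is zero. But $M$ is a retract of $M/(p^a,v^N)$, because $p^a$ and $v^N$ act trivially on $M$. Hence the spectrum of $E$-module maps from $C$ to $M$ is zero as well, and we obtain the required extension $\phi\colon ku^P\to M$.

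Now suppose that $f$ vanishes on the skeleton $P^{(2i-2)}$. Then its pullback to $P$ comes from a map $P/P^{(2i-2)}\to BU$. The source is $(2i-2)$-connected and $\pi_{2i-1}BU=0$, so this map lifts to the $(2i-1)$-connected cover $\Omega^\infty\Sigma^{2i}ku$ of $BU$. In other words, $f=v^iy$ in $ku^0(P)$ for some $y\in ku^{2i}(P)$. Applying $\phi$ gives $\ev(f)=\nu^iz^{-i}\phi(y)\in\nu^i\Lambda$.
\end{proof}

\section{Constructing equivariant maps}\label{sec:maps}

In this section we prove the left inequality of Theorem~\ref{thm:B}, following the method of \cite{Stolz} and \cite{Meyer}. Let $U$ be the real sign representation if $p=2$, and let $U=L$ if $p$ is odd. Its mod $p$ Euler class is $w_1$ in the first case and $x$ in the second.

\begin{thm}\label{thm:maps}
Suppose that the mod $p$ Euler class of $cU$ vanishes on $Y$, and that $d=\dim_{\mathbb R}(cU)$ is at least $2$. If $j\geq 1$ and
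\[
\dim X\leq 2j+2(p-1)\left\lfloor\frac{2j-1}{d}\right\rfloor-4,
\]
then there is an equivariant map $X\to S(jL)$.
\end{thm}

The hypothesis $x^q=0$ is the case $d=2q$. Since $\lfloor(2j-1)/2q\rfloor=\lfloor(j-1)/q\rfloor$, the left inequality of Theorem~\ref{thm:B} follows.

\begin{proof}
Put $s=\lfloor(2j-1)/d\rfloor$. If $s=0$, then $\dim X\leq 2j-4$, and the map exists because $S(jL)$ is $(2j-2)$-connected. Assume that $s\geq1$. Since $d\geq 2$ we have $s\leq j-1$, so $j\geq2$ and $\dim X\leq 2pj-3$. By Lemma~\ref{lem:desuspend}, it is enough to prove that $\gamma(jL)$ vanishes $p$-locally.

Since $sd<2j$, there is an $r\geq 0$ with
\[
jL\cong (c+1)U\oplus(s-1)(cU)\oplus rU
\]
as real representations. The integral Euler class of $cU$ is divisible by $p$, because its reduction is zero. The integral Euler class of $U$ is killed by $p$, because it is pulled back from a class of positive degree on $B\Z/p$. So the integral Euler class of $(c+1)U$ is zero. It follows that the $p$-localization of $\gamma((c+1)U)$ lifts to the fiber $\overline{\Sph}$ of $\Sph_{(p)}\to H\Z_{(p)}$.

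The map $\gamma(cU)$ is zero in mod $p$ cohomology. By multiplicativity, the $p$-localization of $\gamma(jL)$ therefore lifts to a map
\[
Y^{-jL}\to\overline{\Sph}
\]
of Adams filtration at least $s-1$. The cells of $Y^{-jL}$ have dimension at most $\dim X-2j\leq 2(p-1)s-4$. By Proposition~\ref{prop:vanishing}, this map is null.
\end{proof}

\section{Constructing complexes of large index}\label{sec:examples}

This section proves the right inequality of Theorem~\ref{thm:B}, in the following form.

\begin{thm}\label{thm:examples}
For all $j,q\geq1$ there is a free complex $X$ of dimension at most $2j+2\lfloor(p-1)j/q\rfloor$ such that $x^q=0$ in $H^{2q}(Y;\F_p)$ and $(L-1)^j\neq0$ in $K^0(Y)$. In particular, $X$ has no equivariant map to $S(jL)$.
\end{thm}

\begin{rmk}
The argument has three steps. Throughout, $e$ denotes the Euler class of a line bundle in complex cobordism.
\begin{itemize}
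\item We choose a value $\nu$ for the Bott element, and a value $\xi$ for the $ku$-Euler class of a line bundle $L_0$, so that $L_0$ takes the value of a primitive $p$-th root of unity.
\item We find a cobordism class $\eta$ on the classifying space of a torus, together with a point at which all $ku$-characteristic classes of $\eta$ vanish. The class $\eta$ is a prime-to-$p$ multiple of $e(L_0)^q$, corrected by terms that are zero in mod $p$ cohomology.
\item We kill $\eta$ and $L_0^{\otimes p}$, and apply Proposition~\ref{prop:criterion}.
\end{itemize}
\end{rmk}

\subsection{Choice of parameters}\label{sec:parameters}

Put
\[
i=j+\left\lfloor\frac{(p-1)j}{q}\right\rfloor+1 .
\]
Then $i>j(q+p-1)/q$, so there is a rational number $\alpha$ with
\begin{equation}\label{eq:alpha}
\frac ji<\alpha<\frac{q}{q+p-1}.
\end{equation}
Choose $\nu\in\overline{\Q}_p$ with $\val(\nu)=\alpha/(p-1)$. Let $\zeta$ be a primitive $p$-th root of unity, and put $\xi=(\zeta-1)/\nu$. Since $\val(\zeta-1)=1/(p-1)$, we have $\val(\xi)=(1-\alpha)/(p-1)>0$. The two inequalities of \eqref{eq:alpha} say, respectively, that
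\begin{equation}\label{eq:valuations}
\val\big((\zeta-1)^j\big)<\val(\nu^i)\qquad\text{and}\qquad \alpha<q\val(\xi).
\end{equation}
Finally, fix an integer $a>j$.

Write $[p]_\nu(t)$ for the polynomial \eqref{eq:pseries} with $v$ replaced by $\nu$. Since $1+\nu\xi=\zeta$, we have $[p]_\nu(\xi)=0$.

\begin{lemma}\label{lem:divide}
If $\rho\in\overline{\Q}_p$ and $\val(\rho)>\alpha$, then $\rho=[p]_\nu(\sigma)$ for some $\sigma$ with $\val(\sigma)>0$.
\end{lemma}
\begin{proof}
The leading coefficient $\nu^{p-1}$ of $[p]_\nu(t)$ has valuation $\alpha<1$, and the other coefficients are divisible by $p$. So $([p]_\nu(t)-\rho)/\nu^{p-1}$ is a monic polynomial whose other coefficients have positive valuation. All its roots have positive valuation.
\end{proof}

\subsection{The cobordism class}

Let $L_1,\dots,L_q$ be the tautological line bundles on $BT^q$, and put
\[
\Phi(t_1,\dots,t_q)=\Gamma_{e(L_1)\cdots e(L_q)}\in ku_*(W_q)[[t_1,\dots,t_q]].
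\]
By Lemma~\ref{lem:series}, the series $\Phi$ is symmetric, and it becomes $1$ when any one variable is set to zero. Thus $\Phi\equiv 1$ modulo $t_1\cdots t_q$.

\begin{const}\label{const:eta}
Apply Proposition~\ref{prop:average} to $\xi$, $\alpha$ and $a$; its hypothesis is the second inequality of \eqref{eq:valuations}. We obtain a prime $\ell\neq p$, a field $F$, and tuples $\rho_k=(\rho_{k,1},\dots,\rho_{k,q})$ for $1\leq k\leq N$. All their entries have positive valuation, and each tuple has an entry of valuation greater than $\alpha$. As $\Phi$ is symmetric, we may reorder the entries so that $\val(\rho_{k,1})>\alpha$. By Lemma~\ref{lem:divide}, write $\rho_{k,1}=[p]_\nu(\sigma_k)$ with $\val(\sigma_k)>0$.

Enlarge $F$ so that it contains $\nu$, $\zeta$ and all the $\sigma_k$, and put $\Lambda=\cO_F/p^a$. Let
\[
B=\Lambda\otimes_{\Z[v]}ku_*(W_q),
\]
where $v$ acts on $\Lambda$ as $\nu$. This is a commutative $\Lambda$-algebra, so Proposition~\ref{prop:average} gives the identity
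\begin{equation}\label{eq:identity}
\Phi(\xi,\dots,\xi)^{\ell^{q-1}}=\prod_{k=1}^N\Phi\big([p]_\nu(\sigma_k),\rho_{k,2},\dots,\rho_{k,q}\big)\qquad\text{in }B .
\end{equation}

Put $r=1+Nq$, and name the tautological line bundles on $BT^r$ as $L_0$ and $L_{k,b}$, for $1\leq k\leq N$ and $1\leq b\leq q$. Define
\[
\eta=\ell^{q-1}e(L_0)^q-\sum_{k=1}^Ne\big(L_{k,1}^{\otimes p}\big)\,e(L_{k,2})\cdots e(L_{k,q})\in MU^{2q}(BT^r).
\]
Define a $\Lambda$-point $(\nu;\tau)$ of $BT^r$ by
\[
\tau_0=\xi,\qquad\tau_{k,1}=\sigma_k,\qquad\tau_{k,b}=\rho_{k,b}\quad(b\geq2).
\]
All these elements have positive valuation, so they are nilpotent in $\Lambda$.
\end{const}

\begin{lemma}\label{lem:eta}
The class $\eta$ has the following properties.
\begin{enumerate}
\item Its image in $H^{2q}(BT^r;\F_p)$ is a unit multiple of $c_1(L_0)^q$.
\item For every reduced class $c\in ku^*(W_q)$ we have $\ev(\eta^*c)=0$.
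\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $c_1(L_{k,1}^{\otimes p})=p\,c_1(L_{k,1})$ and $\ell\neq p$. For (2), the first two parts of Lemma~\ref{lem:series} give
\[
\Gamma_\eta=\Phi(t_0,\dots,t_0)^{\ell^{q-1}}\prod_{k=1}^N\Phi\big([p](t_{k,1}),t_{k,2},\dots,t_{k,q}\big)^{-1}.
\]
By \eqref{eq:identity}, we have $\Gamma_\eta(\tau)=1$ in $B$. Lemma~\ref{lem:series}(3) now gives $\ev(\eta^*c)=\langle c,1\rangle$. The unit of the Pontryagin ring is the class of the base point, so this is zero for reduced $c$.
\end{proof}

\subsection{The complexes}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $P$ be the homotopy fiber of
\[
\theta=\big(\eta,\,L_0^{\otimes p}\big)\colon BT^r\to W_q\times\CP^\infty .
\]
It is a connected nilpotent space with finitely generated homotopy groups,so we may take it to be a CW complex with finite skeleta. Let $Y=P^{(2i-2)}$. Note that $2i-2=2j+2\lfloor(p-1)j/q\rfloor$.

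The bundle $L_0^{\otimes p}$ is trivial on $P$, so there is a map $P\to B\Z/p$ under which $L$ pulls back to $L_0$. Let $X\to Y$ be the resulting $p$-fold covering. Then $X$ is a free complex of the required dimension. Since $\eta$ vanishes on $P$, Lemma~\ref{lem:eta}(1) shows that $x^q=0$.

We check the hypothesis of Proposition~\ref{prop:criterion} for $\theta$. By Theorem~\ref{thm:wilson}, polynomial generators of $H^*(W_q\times\CP^\infty;\F_p)$ are given by the reductions of certain reduced classes in $ku^*(W_q)$, together with the reduction of $t\in ku^2(\CP^\infty)$. The former are killed by $\ev\circ\,\theta^*$, by Lemma~\ref{lem:eta}(2). For the latter, $\ev(\theta^*t)=[p]_\nu(\xi)=0$.

Suppose that $(L-1)^j=0$ in $K^0(Y)$. We apply Proposition~\ref{prop:criterion} to $f=(L_0-1)^j=(vt_0)^j$, for which $\ev(f)=(\zeta-1)^j$. It gives
\[
(\zeta-1)^j\in\nu^i\cO_F+p^a\cO_F .
\]
But the valuation $j/(p-1)$ of $(\zeta-1)^j$ is less than $a$, and by \eqref{eq:valuations} it is less than $\val(\nu^i)$. This is a contradiction, so $(L-1)^j\neq0$. The last assertion follows from Lemma~\ref{lem:K-euler}.
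\end{proof}

This completes the proof of the two inequalities in Theorem~\ref{thm:B}. Its final sentence follows from $\lfloor(j-1)/q\rfloor\geq j/q-1$.

\subsection{The case of involutions}\label{sec:involutions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $p=2$. For the lower bound, write $h=2q-1$, so that $(h+1)/(h+3)=q/(q+1)$. Put $j=\lfloor qn/(2q+2)\rfloor$. If $j\geq1$, Theorem~\ref{thm:examples} gives a free complex of dimension at most $2j(q+1)/q\leq n$, with $w_1^{h+1}=x^q=0$, and with no equivariant map to $S^{2j-1}$. Therefore
\[
I(n,h)\geq2j>\frac{q}{q+1}\,n-2 .
\]
These inequalities hold trivially if $j=0$.

For the upper bound, let $h\geq 1$ be arbitrary and put $d=h+1$. Let $X$ have dimension at most $n$ and height at most $h$. We may assume that $j=\lfloor\ind(X)/2\rfloor$ is positive. There is no equivariant map $X\to S^{2j-1}$, so Theorem~\ref{thm:maps} gives
\[
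n\geq2j+2\left\lfloor\frac{2j-1}{d}\right\rfloor-3\geq2j\,\frac{d+2}{d}-5 .
\]
Hence
\[
\ind(X)\leq2j+1\leq\frac{d}{d+2}\,(n+5)+1<\frac{h+1}{h+3}\,n+6.\qedhere
\]
\end{proof}

\appendix

\section{An identity for power series}\label{app:average}

We prove the identity used in Construction~\ref{const:eta}. It trades the value of a power series at a point whose coordinates have small \emph{product} for its values at points having one small \emph{coordinate}. The two devices in the proof, product expansions and norms over roots of unity, are familiar from Witt vectors and Cartier's theory of curves on formal groups; see \cite{Lazard}.

\begin{prop}\label{prop:average}
Let $a,q\geq1$, let $\xi\in\overline{\Q}_p$ be nonzero, and suppose that $0<\alpha<q\val(\xi)$. There are a prime $\ell\neq p$, a finite extension $F$ of $\Q_p$ containing $\xi$, and finitely many tuples $\rho_1,\dots,\rho_N\in\cO_F^q$ with the following properties.
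\begin{enumerate}
\item All entries of $\rho_k$ have positive valuation, and at least one has valuation greater than $\alpha$.
\item For every commutative $\cO_F/p^a$-algebra $B$ and every series $\Phi$ in $1+t_1\cdots t_q\,B[[t_1,\dots,t_q]]$, we have
\[
\Phi(\xi,\dots,\xi)^{\ell^{q-1}}=\prod_{k=1}^N\Phi(\rho_k).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cP$ be the set of vectors in $\Z_{>0}^q$ whose entries have greatest common divisor $1$. Let $\cP_0\subset\cP$ be the finite set of those $m$ with $|m|\val(\xi)<a$.

We first choose the tuples. Given $m\in\cP_0$, let $m_b$ be a smallest entry of $m$. Then
\[
\frac{|m|\val(\xi)}{m_b}\geq q\val(\xi)>\alpha .
\]
For $b'\neq b$, choose $\lambda_{m,b'}\in\overline{\Q}_p$ of small positive valuation. Then choose $\lambda_{m,b}$ so that the tuple $\lambda_m=(\lambda_{m,1},\dots,\lambda_{m,q})$ satisfies
\[
(\lambda_m)^m=\xi^{|m|}.
\]
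If the other valuations are small enough, then $\val(\lambda_{m,b})>\alpha$.

Choose an integer $D\geq1$ such that $D\geq|m|$ and $D\val(\lambda_{m,b'})\geq a$ for all $m\in\cP_0$ and all $1\leq b'\leq q$. Choose a prime $\ell>\max(p,D^2)$. Let $F$ contain $\xi$, the entries of all the $\lambda_m$, and the group $\mu_\ell$ of $\ell$-th roots of unity. For $m\in\cP_0$ put
\[
Z_m=\{\omega\in\mu_\ell^q:\omega^m=1\}.
\]
Since $m$ is nonzero modulo $\ell$, this group has order $\ell^{q-1}$. We take the $\rho_k$ to be the entrywise products $\omega\lambda_m$, for $m\in\cP_0$ and $\omega\in Z_m$. They satisfy (1).

Now let $B$ and $\Phi$ be as in (2). By removing the lowest terms one total degree at a time, we can write $\Phi$ as a convergent product of factors $1+b_mt^m$, with $m\in\Z_{>0}^q$ and $b_m\in B$. Collecting the factors along each ray gives
\[
\Phi(t)=\prod_{m\in\cP}\Phi_m(t^m),\qquad\Phi_m(y)\in1+yB[[y]].
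\]
Since $\xi^{|m|}=0$ in $B$ for $m\in\cP\setminus\cP_0$, we have
\[
\Phi(\xi,\dots,\xi)=\prod_{m\in\cP_0}\Phi_m\big(\xi^{|m|}\big).
\]
It is therefore enough to show, for each $m\in\cP_0$, that
\begin{equation}\label{eq:ray}
\prod_{\omega\in Z_m}\Phi(\omega\lambda_m)=\Phi_m\big(\xi^{|m|}\big)^{\ell^{q-1}}.
\end{equation}
The left side is the product over $m'\in\cP$ of the elements
\[
\Pi_{m'}=\prod_{\omega\in Z_m}\Phi_{m'}\big(\omega^{m'}(\lambda_m)^{m'}\big).
\]
There are three cases.
\begin{itemize}
\item If $m'=m$, then $\Pi_{m'}$ is the right side of \eqref{eq:ray}.
\item If $m'\neq m$ and $|m'|\geq D$, then $(\lambda_m)^{m'}=0$ in $B$, so $\Pi_{m'}=1$.
\item Suppose that $m'\neq m$ and $|m'|<D$. Distinct elements of $\cP$ are not proportional, so the matrix with rows $m$ and $m'$ has a nonzero $2\times2$ minor. This minor has absolute value at most $D^2<\ell$. Hence $m$ and $m'$ are linearly independent modulo $\ell$, and $\omega\mapsto\omega^{m'}$ maps $Z_m$ onto $\mu_\ell$. So $\Pi_{m'}$ is a power of the value at $y=(\lambda_m)^{m'}$ of the series
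\[
\Psi(y)=\prod_{\epsilon\in\mu_\ell}\Phi_{m'}(\epsilon y).
\]
This series is invariant under $y\mapsto\epsilon y$ for all $\epsilon\in\mu_\ell$. Since $\ell\neq p$, the element $\epsilon-1$ is a unit of $\cO_F$ for $\epsilon\neq1$. It follows that $\Psi\in1+y^\ell B[[y]]$. Since $\ell\geq D$, we have $(\lambda_m)^{\ell m'}=0$ in $B$, and again $\Pi_{m'}=1$.
\end{itemize}
This proves \eqref{eq:ray}.
\end{proof}

\section{The Adams vanishing line}\label{app:vanishing}

Let $\mathcal A$ be the mod $p$ Steenrod algebra, and write $H^*$ for mod $p$ cohomology. We use the following slightly weakened form of the vanishing theorems of Adams for $p=2$ and Liulevicius for odd $p$.

\begin{thm}[\cite{Adams,Liulevicius}; see {\cite[Theorem 3.4.5]{Ravenel}}]\label{thm:adams}
The group $\Ext_{\mathcal A}^{s,s+k}(\F_p,\F_p)$ is zero for $0<k<2(p-1)s-3$.
\end{thm}

Recall that $\overline{\Sph}$ is the fiber of $\Sph_{(p)}\to H\Z_{(p)}$.

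\begin{prop}\label{prop:vanishing}
Let $s\geq1$, and let $Z$ be a finite spectrum with cells of dimension at most $2(p-1)s-4$. Every map $Z\to\overline{\Sph}$ of mod $p$ Adams filtration at least $s-1$ is null.
\end{prop}
\begin{proof}
There is a short exact sequence of $\mathcal A$-modules
\[
0\to H^*(\Sigma\overline{\Sph})\to H^*(H\Z)\to\F_p\to0 .
\]
The groups $\Ext_{\mathcal A}(H^*(H\Z),\F_p)$ are concentrated in stem zero, where the map from $\Ext_{\mathcal A}(\F_p,\F_p)$ is an isomorphism. The long exact sequence therefore gives
\[
\Ext_{\mathcal A}^{s',s'+k}\big(H^*\overline{\Sph},\F_p\big)\cong
\begin{cases}
\Ext_{\mathcal A}^{s'+1,\,s'+1+k}(\F_p,\F_p)&\text{if }k>0,\\
0&\text{if }k\leq0.
\end{cases}
\]
By Theorem~\ref{thm:adams}, this group is zero whenever $s'\geq s-1$ and $k\leq2(p-1)s-4$. Filtering $H^*Z$ by degree, we deduce that
\[
\Ext_{\mathcal A}^{s',s'}\big(H^*\overline{\Sph},H^*Z\big)=0\qquad\text{for all }s'\geq s-1 .
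\]
The spectrum $\overline{\Sph}$ is connective and its homotopy groups are finite $p$-groups. So the Adams spectral sequence converges to $[Z,\overline{\Sph}]$, and the result follows.
\end{proof}

\end{document}
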